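# Survival probability for diffractive Higgs production in the two-dimensional dipole cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survival probability for exclusive Higgs production in dipole-dipole scattering is calculated with all large BFKL pomeron loops summed, and with the sizes, positions and orientations of the dipoles kept exactly. Upper and lower bounds are proved which agree up to a constant factor. For central production they give $\langle|S^2|\rangle\asymp Y^{0.61}e^{-3.10\,\bar\alpha_sY}$, where both exponents are explicit in terms of the BFKL eigenvalue. The ratio of forward amplitudes falls only as $Y^{-1.89}e^{-0.33\,\bar\alpha_sY}$, compared with $e^{-5.55\,\bar\alpha_sY}$ in the toy model. The surviving events come from a ring in impact parameter, whose radius is fixed by the largest dipole in each cascade.

## 1 Introduction

### 1.1 The survival probability

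The purpose of this paper is to find the energy dependence of the survival probability for exclusive Higgs production, without the toy model that is usually used to sum the enhanced diagrams.

In exclusive production the Higgs is separated from each scattered particle by a large rapidity gap. Any further inelastic interaction fills these gaps, and the survival probability is the fraction of the cross section that escapes it [2,3]. Let $\mathcal M_0(b)$ be the single pomeron amplitude at impact parameter $b$, and $\mathcal M(b)$ the amplitude with rescattering. Two ratios are of interest:

$$
\langle|S^2|\rangle=\frac{\int d^2b\,\mathcal M^2(b)}{\int d^2b\,\mathcal M_0^2(b)},\qquad 
\mathcal R=\frac{\int d^2b\,\mathcal M(b)}{\int d^2b\,\mathcal M_0(b)} .\tag{1.1}
$$

The first is the survival probability proper. The second is the ratio of amplitudes at zero momentum transfer, which is the quantity estimated in Ref. [1].

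Hard rescattering was first studied through a fan diagram [4]. Miller [1] calculated the first BFKL loop and found it large. He then summed the large loops in the Mueller-Patel-Salam-Iancu (MPSI) approach [5,6], using a toy model without dipole sizes, and obtained $0.4\%$ at the LHC.

Later estimates retained the toy model [7], summed a symmetric class of loop diagrams in leading regions of the conformal integrals [8], or combined a parametrised solution of the Balitsky-Kovchegov (BK) equation with an assumed profile in $b$ [9]. The last approach gives values from $0.25\%$ to $3\%$, depending on the profile and parameters. More recently the unitary toy model has been solved [10], the single loop has been recalculated [11], and large loops have been summed for elastic and diffractive scattering in the saturation region [12]. None of these works evaluates Eq. (1.1) for the actual two-dimensional cascade.

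This is done here, up to constant factors. Let $Y_1,Y_2$ be the lengths of the two gaps, and put $\tau_k=\bar\alpha_sY_k$ and $\tau=\tau_1+\tau_2$, with $\bar\alpha_s=\alpha_sN_c/\pi$. Let $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$, and let $\gamma_c=0.6275$ solve $\gamma\chi'(\gamma)=\chi(\gamma)$. The result is

$$
\langle|S^2|\rangle\asymp\frac{\tau^3}{[(1+\tau_1)(1+\tau_2)]^{3/(4\gamma_c)}}\,
\exp\left[-\left(8\ln2-\frac{\chi(\gamma_c)}{2\gamma_c}\right)\tau\right].\tag{1.2}
$$

Here $X\asymp Z$ means $cZ\le X\le CZ$. Throughout, $c$ and $C$ are positive constants which may depend on $\alpha_s$, on the incoming dipoles and on auxiliary exponents, but not on $\tau_1,\tau_2$ or $b$.

Several earlier ideas are used. The exponent $\gamma_c$ and its logarithmic correction are familiar from the saturation scale [13], and their relation to the largest dipole of a branching random walk is known [14]. The black disc is known to expand exponentially in perturbative evolution [15]. For the BK equation, Berger and Stasto [16] found, numerically and from conformal symmetry, that it expands at half the rate of the saturation scale. The new step is to control the collision of two fluctuating cascades, to all orders in rescattering and including the power of $Y$.

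The paper is organised as follows. Section 2 defines the amplitudes, evaluates the single pomeron term, and reduces rescattering at large $b$ to properties of the separate cascades. Section 3 derives Eq. (1.2) and compares it with the toy model. Section 4 lists the conclusions. The estimates for a single cascade are proved in the appendix.

## 2 The dipole cascade and the pomeron amplitudes

### 2.1 The dipole cascade

Transverse positions are written as complex numbers. A dipole $(x,y)$ splits into $(x,z)$ and $(z,y)$ at the rate, per unit $\tau$,

$$
K(dz)=\frac{d^2z}{2\pi}\,\frac{|x-y|^2}{|x-z|^2|z-y|^2}.\tag{2.1}
$$

The ultraviolet cutoff is removed, so there are infinitely many very small dipoles. The following standard properties of the cascade [5] are used.

* **(P1)** Different dipoles evolve independently. The descendants of a dipole form a chain joining its ends. Hence every end point in the chain lies within the total length of the chain from either end of the parent.
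* **(P2)** A Möbius map $g$ takes the cascade of $(x,y)$ into a cascade distributed as that of $(gx,gy)$.
* **(P3)** The dipole vectors $r_i$ descended from $r$ obey $\langle\sum_i|r_i|^{2\gamma}\rangle=|r|^{2\gamma}e^{\chi(\gamma)\tau}$ for $0<\gamma<1$.

The incoming dipoles are $(-r/2,r/2)$ and $(b-r'/2,b+r'/2)$. They evolve independently through $\tau_1$ and $\tau_2$. As in Ref. [1], the rapidity window occupied by the Higgs is excluded from the evolution. Two dipoles $(x,y)$ and $(x',y')$ interact with amplitude

$$
f=\frac{\alpha_s^2}{2}\,\phi^2,\qquad \phi=\ln\left|\frac{(x-x')(y-y')}{(x-y')(y-x')}\right| .\tag{2.2}
$$

Let $F=\sum_{ij}f_{ij}$, summed over one dipole from each cascade. The elastic amplitude with all large loops summed is [6]

$$
N(b)=\langle1-e^{-F}\rangle .\tag{2.3}
$$

The Higgs is taken at zero transverse momentum. The fusing gluons then have $k_2=-k_1$, and the quark triangle, which is proportional to $k_1\cdot k_2$, cancels one of their propagators. The Higgs amplitude for a pair of dipoles is therefore a constant times $f$, and this constant drops out of Eq. (1.1). Replacing any one of the exchanges in Eq. (2.3) by the Higgs amplitude, as prescribed in Ref. [1], gives

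$$
\mathcal M_0(b)=\langle F\rangle,\qquad \mathcal M(b)=\langle Fe^{-F}\rangle .\tag{2.4}
$$

The exchanges are summed before the average is taken, so no divergent series occurs.

### 2.2 The single pomeron amplitude

The exact expression for $\langle F\rangle$ is Eq. (2.54) of Ref. [17]. Up to a positive numerical factor it reads

$$
\mathcal M_0(b)=\alpha_s^2\sum_{n\ {\rm even}}\int d\nu\,
\frac{(\nu^2+n^2/4)\,e^{\chi_n(\nu)\tau}\,G_{n\nu}(b)}{[\nu^2+(n-1)^2/4]\,[\nu^2+(n+1)^2/4]} .\tag{2.5}
$$

Here $\chi_n(\nu)=2\psi(1)-2\,{\rm Re}\,\psi\big(\tfrac{|n|+1}2+i\nu\big)$. The function $G_{n\nu}$ is the integral over $w$ of the conformal eigenfunction of one incoming dipole, times the conjugate eigenfunction of the other.

Every eigenfunction has modulus $|x-y|/(|x-w||y-w|)$, so $|G_{n\nu}|\le G_{00}$. This modulus belongs to $L^{4/3}(d^2w)$, and $G_{00}$ is a convolution of two such functions. By Young's inequality, $G_{00}\in L^2(d^2b)$.

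The maximum of $\chi_0$ is at $\nu=0$, where $\chi_0\simeq\omega-14\zeta(3)\nu^2$ with $\omega=4\ln2$. For even $n\ne0$ one has $\chi_n<0$, and the sum converges absolutely for $\tau\geq1$. Laplace's method therefore shows that $\tau^{3/2}e^{-\omega\tau}\mathcal M_0(b)$ is bounded by $CG_{00}(b)$, and tends to a positive multiple of $G_{00}(b)$. By dominated convergence, at large $\tau$,

$$
\int d^2b\,\mathcal M_0^2\asymp\tau^{-3}e^{2\omega\tau}.\tag{2.6}
$$

The forward amplitude has the standard BFKL behaviour [5],

$$
\int d^2b\,\mathcal M_0\asymp\tau^{-1/2}e^{\omega\tau}.\tag{2.7}
$$

### 2.3 The size of the cascade

Define

$$
a=2\gamma_c=1.255,\qquad v=\frac{\chi(\gamma_c)}{a}=2.442,\qquad \ell(\tau)=\frac{e^{v\tau}}{(1+\tau)^{3/(2a)}} .\tag{2.8}
$$

Since $d\ln\ell/d\tau>1$, one has $\ell\ge1$.

A *unit cascade* is one started from $(0,1)$. Denote its dipole vectors by $\rho_i$ and their end points by $\xi$, and put

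$$
\lambda=\max_i|\rho_i|,\qquad R=1+\sup|\xi|,\qquad Q=\max\Big\{R,\ \big(\textstyle\sum_i|\rho_i|^2\big)^{1/2}\Big\}.\tag{2.9}
$$

It is proved in the appendix that there is a $c_0>0$ such that, for all $\tau\ge0$,

$$
P\big(\lambda(\tau)\ge c_0\,\ell(\tau)\big)\ge c_0,\tag{2.10}
$$

$$
\langle Q(\tau)^\theta\rangle\le C\,\ell(\tau)^\theta\qquad(1<\theta<a).\tag{2.11}
$$

Thus one scale $\ell$ governs the largest dipole, the radius of the cascade and the sum of the squared sizes. The mean of $Q^2$ is infinite, which is why moments of fractional order are needed.

### 2.4 The enhanced amplitude at large impact parameter

The two cascades can grow to sizes comparable with their separation, so $f$ cannot be expanded in the original coordinates. A change of conformal frame avoids this difficulty.

Let $|b|\ge b_0=2\max(|r|,|r'|)$. For points $z$ of the first cascade and $z'$ of the second, define

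$$
\zeta=\frac{bz}{b-z},\qquad w=\frac{b(z'-b)}{z'} .\tag{2.12}
$$

The first map sends $z'$ to $-b^2/w$. The cross ratio in Eq. (2.2) is invariant under this map. For dipoles $(\zeta_1,\zeta_2)$ and $(w_1,w_2)$ one therefore has, exactly,

$$
\phi=\ln\left|1+\frac{(\zeta_2-\zeta_1)(w_2-w_1)}{b^2\,(1+\zeta_1w_2/b^2)(1+\zeta_2w_1/b^2)}\right| .\tag{2.13}
$$

In the new variables the parent dipoles have vectors

$$
\hat r=\frac{r}{1-r^2/4b^2},\qquad \hat r'=\frac{r'}{1-r'^2/4b^2}.
$$

The ratios $\hat r/r$ and $\hat r'/r'$ have moduli between $16/17$ and $16/15$, and phases smaller than $0.07$. The parent end points lie within $2|r|/3$ and $2|r'|/3$ of the origin.

By (P2), the two cascades can be represented as

$$
\zeta=\zeta(-r/2)+\hat r\,\xi,\qquad w=w(b-r'/2)+\hat r'\xi',
$$

where $\xi$ and $\xi'$ belong to independent unit cascades. Since Eqs. (2.3) and (2.4) are averages at fixed $b$, the same two unit cascades may be used for every $b$. Label their variables (2.9) by $1$ and $2$, and define

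$$
\epsilon=\frac{4|rr'|\,Q_1Q_2}{|b|^2},\qquad u_{ij}=\frac{\hat r\hat r'\rho_i\rho'_j}{b^2}.\tag{2.14}
$$

Then $|\zeta|\le2|r|Q_1$ and $|w|\le2|r'|Q_2$, so $|\zeta w/b^2|\le\epsilon$ for every pair of end points. Also $\sum_{ij}|u_{ij}|^2\le\epsilon^2$.

For small $\epsilon$, Eq. (2.13) now gives $\phi_{ij}={\rm Re}\,u_{ij}+O(\epsilon|u_{ij}|)$, uniformly in $i,j$. Hence there is a numerical constant $\epsilon_0\le1$ such that

$$
|\phi_{ij}-{\rm Re}\,u_{ij}|\le\tfrac14|u_{ij}|\qquad\text{whenever }\epsilon\le\epsilon_0 .\tag{2.15}
$$

Summing over all pairs gives the upper bound

$$
F\le\alpha_s^2\,\epsilon^2\qquad(\epsilon\le\epsilon_0).\tag{2.16}
$$

For a lower bound, keep only the pair formed by the largest dipoles $\rho_*$ and $\rho'_*$. For this pair $|u|\ge|rr'|\lambda_1\lambda_2/(2|b|^2)$. The phase of $u$ differs by less than $0.14$ from $\arg(rr'\rho_*\rho'_*)-2\arg b$.

The cosine of the latter angle has modulus at least $1/\sqrt2$ for half of the directions of $b$. For these directions $|{\rm Re}\,u|\ge|u|/2$, and Eq. (2.15) gives $|\phi|\ge|u|/4$. Therefore

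$$
F\ge\frac{\alpha_s^2}{128}\left(\frac{|rr'|\lambda_1\lambda_2}{|b|^2}\right)^2\qquad(\epsilon\le\epsilon_0,\ \text{half of the directions of }b).\tag{2.17}
$$

## 3 The survival probability in diffractive Higgs production

The estimates above single out the impact parameter $B$ given by

$$
B^2=|rr'|\,\ell(\tau_1)\,\ell(\tau_2)=\frac{|rr'|\,e^{v\tau}}{[(1+\tau_1)(1+\tau_2)]^{3/(4\gamma_c)}} .\tag{3.1}
$$

### 3.1 The upper bound

Fix $1<\theta<a$. For every configuration with $|b|\ge b_0$,

$$
Fe^{-F}\le1-e^{-F}\le\min(1,F)\le C\epsilon^\theta .
$$

The last step follows from Eq. (2.16) if $\epsilon\le\epsilon_0$, and from $1\le(\epsilon/\epsilon_0)^\theta$ otherwise. The cascades are independent, so Eq. (2.11) gives $\langle\epsilon^\theta\rangle\le C(B^2/|b|^2)^\theta$. Therefore

$$
\mathcal M(b)\le N(b)\le C\min\left\{1,\ \left(B^2/|b|^2\right)^{\theta}\right\}.\tag{3.2}
$$

This also holds for $|b|<b_0$, because $N\le1$ and $B^2\ge|rr'|$. Since $\theta>1$, the integrals of $\mathcal M$, $\mathcal M^2$, $N$ and $N^2$ over $b$ are all at most $CB^2$.

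### 3.2 The lower bound

By Eq. (2.11) and Markov's inequality, one can fix $L$ so that $P(Q>L\ell)\le c_0/2$ for all $\tau$. Together with Eq. (2.10), this shows that the event

$$
\lambda_k\ge c_0\,\ell(\tau_k),\qquad Q_k\le L\,\ell(\tau_k)\qquad(k=1,2)\tag{3.3}
$$

has probability at least $c_0^2/4$.

Choose a constant $H\ge\max(4L^2/\epsilon_0,\ b_0^2/|rr'|)$, and consider the ring $HB^2\le|b|^2\le2HB^2$. On the event (3.3), $\epsilon\le\epsilon_0$ throughout the ring. By Eqs. (2.16) and (2.17),

$$
\frac{\alpha_s^2c_0^4}{512H^2}\le F\le\alpha_s^2
$$

on at least half of its area. There $Fe^{-F}$ exceeds a positive constant that does not depend on energy.

Integrating over the ring and then averaging gives $\int_{\rm ring}d^2b\,\mathcal M\ge cB^2$. The ring has area $\pi HB^2$, so the Cauchy-Schwarz inequality gives $\int_{\rm ring}d^2b\,\mathcal M^2\ge cB^2$ as well. The same bounds hold for $N\ge\mathcal M$.

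### 3.3 The result

The upper and lower bounds agree. For all $\tau_1,\tau_2\ge0$,

$$
\int d^2b\,\mathcal M\ \asymp\ \int d^2b\,\mathcal M^2\ \asymp\ \int d^2b\,N\ \asymp\ \int d^2b\,N^2\ \asymp\ B^2 .\tag{3.4}
$$

Dividing by Eqs. (2.6) and (2.7) gives the main result. At large $\tau$, uniformly in the rapidity of the Higgs,

$$
\boxed{\ \langle|S^2|\rangle\asymp\frac{\tau^{3}\,e^{-(2\omega-v)\tau}}{[(1+\tau_1)(1+\tau_2)]^{3/(4\gamma_c)}},\qquad
\mathcal R\asymp\frac{\tau^{1/2}\,e^{-(\omega-v)\tau}}{[(1+\tau_1)(1+\tau_2)]^{3/(4\gamma_c)}}\ }\tag{3.5}
$$

Numerically, $2\omega-v=3.10$, $\omega-v=0.331$ and $3/(4\gamma_c)=1.195$. Three consequences follow.

First, the surviving events are peripheral. By Eqs. (3.2) and (3.4), for any $\Lambda>1$, the region outside $B^2/\Lambda<|b|^2<\Lambda B^2$ carries at most a fraction $C/\Lambda$ of the exclusive cross section.

Second, $\sigma_{\rm tot}=2\int d^2b\,N$ and $\sigma_{\rm el}=\int d^2b\,N^2$ are also of order $B^2$. The ratio of the exclusive Higgs cross section to $\sigma_{\rm tot}$ therefore stays between two positive constants as the energy grows.

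Third, setting $\tau_2=0$ gives the sum of fan diagrams, for which $N$ solves the BK equation. Eq. (3.4) then proves the expansion rate found in Ref. [16], and supplies its prefactor $\tau^{-3/(4\gamma_c)}$.

### 3.4 Comparison with the toy model

Up to an energy independent normalisation, the amplitude ratio of Ref. [1] is

$$
\mathcal R_{\rm toy}=\int_0^\infty\frac{du\;u\,e^{-u}}{(1+Tu)^2}\simeq\frac{\ln T}{T^2},\qquad T=d\,e^{\omega\tau},\tag{3.6}
$$

where $d$ is the low energy dipole amplitude. For central production, $\tau_1=\tau_2$, the two calculations compare as follows.

| Quantity | Toy model | Two-dimensional cascade |
|---|---|---|
| Forward amplitude ratio | $\tau\,e^{-5.55\tau}$ | $\tau^{-1.89}\,e^{-0.33\tau}$ |
| Cross section ratio | $\tau^2e^{-11.09\tau}$ | $\tau^{0.61}\,e^{-3.10\tau}$ |

For $\alpha_s=0.12$, the cross section ratio falls as $s^{-0.36}$ instead of $s^{-1.27}$, up to logarithms. In the toy model a gap survives only in rare configurations with few dipoles. In two dimensions typical configurations have a grey edge, where $F$ is of order one, and the area of this edge grows with energy.

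The range of validity should be stated. Eq. (3.5) is proved for the amplitudes (2.4). As in Ref. [1], these use the leading order kernel with fixed coupling, omit the Sudakov factor, and sum only large loops. The last approximation shows up in Eq. (3.4), where the exponential growth of $\sigma_{\rm tot}$ is frame independent but its prefactor is not. The dependence of Eq. (3.5) on $\tau_1/\tau_2$ may therefore be changed by saturation inside the wave functions.

Confinement is also absent, so the physical application requires dipoles small enough that $B$ stays below the hadronic scale. At fixed $b$ a Gaussian fall with $\tau$ is expected [21], and this is not derived here. Finally, the constants in Eq. (3.5) are not determined, and $\tau$ is only of order one at the LHC. The result corrects the energy dependence behind the estimate of $0.4\%$, but does not give a new number for proton collisions.

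## 4 Conclusion

The following results have been obtained.

1. The survival probability, with all large pomeron loops summed in the two-dimensional dipole cascade, is determined up to a constant factor by Eq. (3.5).
2. The toy model overestimates the suppression at asymptotic energies by a power of $s$, both for the forward amplitude and for the cross section.
3. The exclusive, elastic and total cross sections all grow as $B^2$ of Eq. (3.1), and the surviving Higgs events lie at $|b|\sim B$.

The natural next steps are to include the Sudakov factor and saturation inside each cascade.

## A Appendix

In this appendix Eqs. (2.10) and (2.11) are proved. All cascades are unit cascades, and $K$ is the kernel (2.1) for the dipole $(0,1)$.

### A.1 Evolution over a finite interval

For $1\le q<2$ and $1<\kappa<2/q$,

$$
\sup_{0\le s\le1}\Big\langle\Big(\sum_i|\rho_i(s)|^q\Big)^\kappa\Big\rangle<\infty .\tag{A.1}
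$$

To see this, note that by (P1) and (P3), $Z_s=e^{-\chi(q/2)s}\sum_i|\rho_i(s)|^q$ is a martingale. It changes only by jumps and a compensating drift. When $\rho_i$ splits at relative position $z$, the jump is $e^{-\chi(q/2)s}|\rho_i|^qD(z)$, where $D(z)=|z|^q+|1-z|^q-1$. Since $\kappa<2$, the Burkholder-Davis-Gundy inequality gives, for $s\le1$,

$$
\langle|Z_s-1|^\kappa\rangle\le C\Big\langle\sum_{\rm jumps}|\Delta Z|^\kappa\Big\rangle
\le C\int_0^1ds'\,e^{\chi(q\kappa/2)s'}\int K(dz)\,|D(z)|^\kappa .
$$

The last integral converges at $z=0$ and $z=1$, where $D$ vanishes at least linearly. It converges at infinity because $q\kappa<2$. This proves Eq. (A.1).

Next, follow the larger daughter at every splitting. The logarithm of its size changes by $\ln\max(|z|,|1-z|)$. The negative part of this function is bounded, has bounded support, and vanishes linearly at $z=0,1$. Its integral $J$ against $K$ is therefore finite, and is the mean total decrease per unit $\tau$. By Markov's inequality,

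$$
P\big(\lambda(s)\ge e^{-2Js}\big)\ge\tfrac12 .\tag{A.2}
$$

### A.2 The largest dipole

The following theorem on branching random walks is used (Ref. [18], Section 4; see Ref. [19] for the original results on the maximum). Suppose the mean number of children exceeds one, and their displacements $V_i$ satisfy

$$
\Big\langle\sum e^{V_i}\Big\rangle=1,\qquad\Big\langle\sum V_ie^{V_i}\Big\rangle=0,\qquad\Big\langle\sum V_i^2e^{V_i}\Big\rangle<\infty,
$$

$$
\Big\langle\Big(\sum e^{V_i}\Big)\ln_+^2X\Big\rangle<\infty,\qquad X=\sum\big(1+(V_i)_+\big)e^{V_i}.
$$

Then the maximal position $M_n$ in generation $n$ obeys

$$
P\big(M_n\ge-\tfrac32\ln n+y\big)\asymp(1+y)e^{-y}\qquad(n\ge n_0,\ \ 0\le y\le\sqrt n).\tag{A.3}
$$

The number of children need not be finite.

By (P1) and (P2), the quantities $a\ln|\rho_i(n)|-n\chi(\gamma_c)$ at integer $\tau=n$ form a branching random walk. By (P3), the first three averages equal $1$, $\gamma_c\chi'(\gamma_c)-\chi(\gamma_c)=0$ and $\gamma_c^2\chi''(\gamma_c)$.

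For the fourth condition, take $a<q<2$ and $1<\kappa<2/q$. Then $X\le C\sum(|\rho_i|^a+|\rho_i|^q)$, and the quantity being averaged is at most $CX^\kappa$. Its mean is finite by Eq. (A.1). Hence Eq. (A.3) applies.

For $y>\sqrt n$ or $n<n_0$, the first moment gives instead

$$
P\big(M_n\ge-\tfrac32\ln(1+n)+y\big)\le(1+n)^{3/2}e^{-y}\le C(1+y)^3e^{-y}.
$$

In terms of $\lambda$, for any $0<\theta<a$, these bounds give

$$
P\big(\lambda(n)\ge\ell(n)e^x\big)\le Ce^{-\theta x}\qquad(\text{all } n\text{ and }x),\tag{A.4}
$$

$$
P\big(\lambda(k)\ge\ell(k)e^x\big)\ge c\,e^{-ax}\qquad(k\ge n_0,\ \ 0\le ax\le\sqrt k).\tag{A.5}
$$

Eq. (2.10) now follows. For $\tau\ge n_0$, use Eq. (A.5) with $x=0$ and $k=\lfloor\tau\rfloor$, and apply Eq. (A.2) to the largest dipole over the remaining interval. For $\tau<n_0$, Eq. (A.2) alone suffices.

### A.3 Sums of powers of the sizes

Let $W_p=(\sum_i|\rho_i|^p)^{1/p}$, with $a<p<2$. It will be shown that

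$$
\langle W_p(\tau)^\theta\rangle\le C\,\ell(\tau)^\theta\qquad(0<\theta<a).\tag{A.6}
$$

Estimates of this type are known for branching random walks [20]. The short argument below uses the fact that too many moderately large dipoles would later produce an excessively large one.

Fix an integer $j\ge1$, and put $k=\max(n_0,2)\,j^2$, so that $aj\le\sqrt k$. Suppose that at rapidity $n$ at least $e^{aj}$ dipoles have size at least $\ell(n)e^{x-j}$.

By Eq. (A.5), each of them independently has probability at least $ce^{-aj}$ of having a descendant at $n+k$ of size at least

$$
\ell(n)\,\ell(k)\,e^x\ \ge\ \ell(n+k)\,(1+k)^{-3/(2a)}\,e^x .
$$

At least one of them does so with probability at least $1-e^{-c}$. Applying Eq. (A.4) at $n+k$ therefore gives

$$
P\Big(\#\{i:|\rho_i(n)|\ge\ell(n)e^{x-j}\}\ge e^{aj}\Big)\le Cj^3e^{-\theta x}.\tag{A.7}
$$

Choose $\eta>0$ with $p(1-\eta)>a$. Replace $x$ by $x+\eta j$ in Eq. (A.7), sum over $j$, and add Eq. (A.4). Outside an event of probability $Ce^{-\theta x}$, two statements then hold:

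* every dipole is smaller than $\ell(n)e^x$;
* for every $j\ge1$, fewer than $e^{aj}$ dipoles reach the size $\ell(n)e^{x-(1-\eta)j}$.

Grouping the dipoles by size gives

$$
W_p(n)^p\le\ell(n)^pe^{px}\sum_{j\ge1}e^{aj-p(1-\eta)(j-1)}\le C\,\ell(n)^pe^{px}.
$$

Thus $P(W_p(n)>C\ell(n)e^x)\le Ce^{-\theta x}$ for every $\theta<a$. This bounds all moments of order below $a$, and proves Eq. (A.6) at integer rapidities.

For $\tau=n+s$ with $0\le s\le1$, (P3) and Jensen's inequality bound the conditional mean of $W_p(\tau)^\theta$ by $e^{\theta\chi(p/2)/p}\,W_p(n)^\theta$. Hence Eq. (A.6) holds for all $\tau$.

### A.4 The radius of the cascade

Let $|\rho_i(n)|\,\Xi_i$ be the total length of the chain produced by dipole $i$ between $n$ and $n+s$, where $s\le1$. The $\Xi_i$ are independent of the configuration at $n$. Eq. (A.1), with $q=1$ and $\kappa=p$, gives $\langle\Xi_i^p\rangle\le C$. By (P1),

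$$
R(n+s)\le R(n)+\max_i|\rho_i(n)|\,\Xi_i\le R(n)+\Big(\sum_i|\rho_i(n)|^p\,\Xi_i^p\Big)^{1/p}.
$$

Take $1<\theta<a$. Averaging first over the $\Xi_i$ with Jensen's inequality, and then using Eq. (A.6), bounds the $\theta$-th moment of the last term by $C\ell(n)^\theta$. Since $R(0)=2$, Minkowski's inequality gives

$$
\langle R(\tau)^\theta\rangle^{1/\theta}\le2+C\sum_{n\le\tau}\ell(n)\le C'\ell(\tau),\tag{A.8}
$$

where the last step uses $d\ln\ell/d\tau>1$. Finally $(\sum_i|\rho_i|^2)^{1/2}\le W_p$, so Eqs. (A.6) and (A.8) prove Eq. (2.11).
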